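\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Drel}{\mathrm{D}^{\mathrm{rel}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}
\title[An optimal fibration inequality]{An optimal fibration inequality for the homotopic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
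We bound the homotopic distance between two fibre-preserving maps in terms of the category of the base, the distance between the maps induced on the bases, and a relative distance on the fibres. Combined with the inequality of Mac\'{\i}as-Virg\'os and Mosquera-Lois, the bound is the best possible for every value of these three invariants. We also show that every fibration $F\to E\to B$ with non-contractible fibre satisfies $2\,\TC(E)+1\leq(2\,\TC^M(F)+1)(2\,\TC(B)+1)$, with equality for the Klein bottle.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}
In this paper we determine how large the homotopic distance between two fibre-preserving maps can be. Let $f,g\colon E\to E'$ be maps of fibrations which cover $\bar f,\bar g\colon B\to B'$ and restrict to $f_0,g_0$ on a fibre. Mac\'{\i}as-Virg\'os and Mosquera-Lois \cite[Theorem 6.1]{MM} proved that
\begin{equation}\label{OLD}
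\D(f,g)+1\leq\big(\D(f_0,g_0)+1\big)\big(\cat(B)+1\big).
\end{equation}
This contains Varadarajan's bound for the category of a total space \cite{VAR}, and the bound
\begin{equation}\label{FG}
\TC(E)+1\leq\big(\TC(F)+1\big)\big(\cat(B\times B)+1\big)
\end{equation}
of Farber and Grant \cite[Lemma 7]{FG}. In those two cases, Hardie \cite{HARDIE} and Grant \cite[Section 3]{GRANT} measured the fibre inside the total space and replaced the category of the base by that of the projection. There are now parametrized, equivariant, $m$-dimensional and distributional analogues of \eqref{OLD} \cite{DG1,DG2,ADDD,DG3}. Additive bounds for fibre bundles are also known, in terms of motion planners compatible with the bundle structure \cite{DRA2,ADS}.

Inequality \eqref{OLD} takes no account of how close $\bar f$ is to $\bar g$. Farber and Grant asked whether $\cat(B\times B)$ can be replaced by $\TC(B)$ in \eqref{FG}, and the answer is no, because the Klein bottle has topological complexity $4$ \cite{CV}. We shall see that the distance on the base can nevertheless be used, and we find the exact form in which it enters.

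The paper is arranged as follows.

Section \ref{BASIC} introduces the relative distance $\Drel$, which satisfies $\D\leq\Drel\leq\D+1$. It is modelled on the monoidal topological complexity $\TC^M$ of Iwase and Sakai \cite{IS} and on the relative category of Doeraene and El Haouari \cite{DEH}.

Section \ref{PROPERTIES} contains three lemmas on coverings. The new one (Lemma \ref{GLUE}) says that, when local solutions of a relative problem are assembled, one open set from each of them can be merged into a single open set.

Section \ref{FIBRATIONS} has the main results. Put $b=\D(\bar f,\bar g)$ and $c=\cat(B)$, and let $r$ be the relative distance between $f_0$ and $g_0$, with the holonomy of $E'\to B'$ taken into account. We prove (Theorem \ref{MAIN}) that
\begin{equation}\label{NEW}
\D(f,g)\leq b+r\big(c+\max\{b,1\}\big).
\end{equation}
We always have $r\geq\D(f_0,g_0)$. When equality holds, \eqref{OLD} reads $\D(f,g)\leq r(c+1)+c$, and \eqref{NEW} replaces the last summand $c$ by $\max\{0,(r+1)b-r\}$, which does not depend on $c$. When equality fails, \eqref{OLD} is the better bound, and it can be attained even if $\bar f=\bar g$. For topological complexity we obtain (Corollary \ref{TCCOR})
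$$\TC(E)+1\leq\big(\TC^M(F)+1\big)\big(\TC(B)+1\big)+\TC^M(F)\,\cat(B).$$
This is the inequality asked for by Farber and Grant, for $\TC^M(F)$ and with a correction term. The Klein bottle attains it.

In Section \ref{EXAMPLE} we construct, for all $r\geq1$ and $0\leq b\leq c$, simply connected examples which attain the smaller of the bounds \eqref{OLD} and \eqref{NEW}. So no better estimate in terms of $r$, $b$ and $c$ exists. In particular, the simpler guess $\D(f,g)\leq b+r(c+1)$ is false whenever $2\leq b<c$.

Section \ref{FURTHER} lists some questions that we leave open.

\section{Basic notions}\label{BASIC}
Spaces are metrizable, except for auxiliary mapping cylinders. Fibrations are Hurewicz fibrations, all invariants are normalized, and $*$ denotes a base point or a constant map.

\subsection{Homotopic distance}
We recall some material from \cite{MM}. An open set $U\subset X$ is a {\em homotopy domain} for $f,g\colon X\to Y$ if $f_{\vert U}\simeq g_{\vert U}$, and $\D(f,g)\leq n$ means that $n+1$ homotopy domains cover $X$. These are the open sets over which the fibration
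$$q_{f,g}\colon P(f,g)=\{(x,\gamma)\in X\times Y^I:\gamma(0)=f(x),\ \gamma(1)=g(x)\}\longrightarrow X$$
has a section, so $\D(f,g)=\secat(q_{f,g})$.

For path-connected spaces we have $\cat(f)=\D(f,*)$, $\cat(X)=\D(\id_X,*)$, $\TC(X)=\D(p_1,p_2)$ and $\D(f,g)\leq\cat(X)$. If some product of $n$ cohomology classes of the form $f^*\omega-g^*\omega$ is not zero, then $\D(f,g)\geq n$ \cite[Theorem 5.2]{MM}.

\subsection{Relative distance}
Let $\alpha\colon A\to X$ be a fibration. Its mapping cylinder $M_\alpha$ is obtained from $A\times[0,1]$ and $X$ by identifying $(a,1)$ with $\alpha(a)$. Let $\rho\colon M_\alpha\to X$ be the projection. We call an open set $U\subset M_\alpha$ {\em sectional} if there is a map $s\colon U\to A$ with $\alpha s=\rho_{\vert U}$.

\begin{definition}
Let $\rel(\alpha)$ be the least integer $r\geq1$ such that $M_\alpha$ is covered by sectional open sets $U_0,\dots,U_r$ with $A\times\{0\}\subset U_0$, or $\infty$ if there is none. The {\em relative distance} between $f,g\colon X\to Y$ is $\Drel(f,g)=\rel(q_{f,g})$.
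\end{definition}

This is a covering version of the relative category of \cite{DEH}, in the style of Fadell and Husseini (see \cite{AG,GC}). We prove the properties that we need. The idea of the last one appears, for the diagonal, in \cite{IS}.

\begin{lemma}\label{REL}
Let $\alpha\colon A\to X$ be a fibration and $r\geq1$.
\begin{enumerate}
\item $\secat(\alpha)\leq\rel(\alpha)\leq\secat(\alpha)+1$.
\item Let $\alpha'\colon A'\to X'$ be a fibration and $h\colon X'\to X$ a map. If there are maps $A'\to h^*A$ and $h^*A\to A'$ over $X'$, then $\rel(\alpha')\leq\rel(\alpha)$.
\item If $\alpha$ has sections over open sets $U_0,\dots,U_r$ covering $X$, and $\alpha$ is homotopic to a map with image in $U_0$, then $\rel(\alpha)\leq r$.
\item If $\rel(\alpha)\leq r$, the covering in the definition can be chosen with a lift $s_0\colon U_0\to A$ of $\rho$ such that $s_0[a,0]=a$ for all $a\in A$.
\end{enumerate}
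\end{lemma}

\begin{proof}
(1) For the first inequality, restrict the covering to $X\subset M_\alpha$. For the second, pull back a covering of $X$ by $\rho$ and add the sectional set $A\times[0,1)$.

(2) The map $A'\to h^*A\to A$ induces a map $M_{\alpha'}\to M_\alpha$ which covers $h$ and sends $A'\times\{0\}$ into $A\times\{0\}$. On the preimage of a sectional set, the projection to $X'$ lifts to $h^*A$, and hence to $A'$.

(3) Let $H$ be a homotopy with $H_0(A)\subset U_0$ and $H_1=\alpha$. Define $\psi\colon M_\alpha\to X$ by $\psi[a,\tau]=H(a,\tau)$ and $\psi_{\vert X}=\id_X$. Then $\psi\simeq\rho$, and $\psi$ lifts to $A$ on each $\psi^{-1}(U_k)$. By homotopy lifting these sets are sectional, and the first one contains $A\times\{0\}$.

(4) Remove $A\times\{0\}$ from $U_1,\dots,U_r$, and pull the covering back by the map $[a,\tau]\mapsto[a,\max\{0,2\tau-1\}]$, which commutes with $\rho$. Now $U_1$ is disjoint from $A\times[0,1/2)$. The required covering is
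$$\big(A\times[0,1/2)\big)\sqcup U_1,\quad U_0,\quad U_2,\quad\dots,\quad U_r,$$
with the lift $[a,\tau]\mapsto a$ on $A\times[0,1/2)$.
\end{proof}

Homotopic maps induce fibre homotopy equivalent pull-backs of a fibration. So, by (2), $\Drel(f,g)$ depends only on the homotopy classes of $f$ and $g$, and $\Drel(fh,gh)\leq\Drel(f,g)$.

\subsection{Category and topological complexity}
The {\em monoidal topological complexity} $\TC^M(Y)$ is defined like $\TC(Y)$, but each open set must contain the diagonal and each section must send $(y,y)$ to the constant path \cite{IS}. For an ENR it equals $\TC(Y)$ or $\TC(Y)+1$. It equals $\TC(Y)$ for spheres, for connected Lie groups, and for $k$-connected simplicial complexes with $(k+1)(\TC(Y)+1)>\dim Y+1$ \cite[Section 2]{DRA1}.

\begin{proposition}\label{CODOMAIN}
For maps $f,g\colon X\to Y$ we have $\Drel(f,g)\leq\max\{1,\TC^M(Y)\}$. If $Y$ is path-connected, then $\Drel(f,*)\leq\max\{1,\cat(Y)\}$.
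\end{proposition}

\begin{proof}
It is enough to treat the pairs $(p_1,p_2)$ and $(\id_Y,*)$. The path fibration $q_{p_1,p_2}$ is homotopic to a map into the diagonal, and $q_{\id_Y,*}$ is null-homotopic. Apply Lemma \ref{REL}(3).
\end{proof}

\section{Properties}\label{PROPERTIES}
\subsection{Multiplicity}
The {\em multiplicity} of a covering at a point is the number of its members which contain the point. The next two lemmas are standard. The first is Milnor's argument (compare \cite[Lemma A.4]{CLOT}), and the second is a pointwise form of the mixing of coverings used in \cite{OS}.

\begin{lemma}\label{MULT}
If $X$ has a finite covering by homotopy domains for $f,g$ with multiplicity at most $n+1$ everywhere, then $\D(f,g)\leq n$.
\end{lemma}

\begin{proof}
Take a subordinate partition of unity $\{\phi_j\}$. For a non-empty set $J$ of indices, let $N_J$ be the open set where $\min_{j\in J}\phi_j$ is positive and larger than every $\phi_j$ with $j\notin J$. These sets are homotopy domains, they cover $X$, and they are empty for $\vert J\vert>n+1$. Two of them with different $J$ of the same cardinality are disjoint. Take their unions by cardinality.
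\end{proof}

\begin{lemma}\label{MIX}
Let $\{V_i\}$ and $\{W_k\}$ be finite open coverings of $X$, with multiplicities $m(x)$ and $m'(x)$ at $x$. There is an open covering by sets $O_{ik}\subset V_i\cap W_k$ whose multiplicity at $x$ is at most $m(x)+m'(x)-1$.
\end{lemma}

\begin{proof}
Take subordinate partitions of unity $\{\phi_i\}$ and $\{\phi'_k\}$. Divide $[0,1]$ into consecutive intervals $I_i(x)$ of lengths $\phi_i(x)$, and also into consecutive intervals $I'_k(x)$ of lengths $\phi'_k(x)$. Let $O_{ik}$ be the open set where $I_i(x)\cap I'_k(x)$ has positive length. The two subdivisions together have at most $m(x)+m'(x)-2$ interior division points.
\end{proof}

\subsection{Gluing}
Suppose that $\rel(\alpha)\leq r$ over each member of a covering. Each member then contributes $r+1$ open sets with sections. We show that one set from each member can be merged into a single one.

\begin{lemma}\label{GLUE}
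Let $\alpha\colon A\to X$ be a fibration and $X=O_1\cup\dots\cup O_n$ an open covering with $\rel(\alpha_{\vert O_j})\leq r$ for all $j$. Then $X$ is covered by an open set $N$ and open sets $N_{jk}\subset O_j$, for $1\leq j\leq n$ and $1\leq k\leq r$, over each of which $\alpha$ has a section.
\end{lemma}

\begin{proof}
Choose closed sets $K_j\subset O_j$ which cover $X$. It suffices to prove the following step, and to apply it for $j=1,\dots,n$ starting from $N=\emptyset$: given an open set $N$ with a section $a\colon N\to A$, there are open sets $N'$ and $N_{j1},\dots,N_{jr}\subset O_j$, all with sections, whose union contains $N\cup K_j$.

Let $M$ be the mapping cylinder of $\alpha_{\vert O_j}$. Take a covering $U_0,\dots,U_r$ of $M$ with lifts $s_0,\dots,s_r$ as in Lemma \ref{REL}(4). Choose $\phi\colon X\to[0,1]$ equal to $1$ on an open set $G\supset K_j$ and equal to $0$ on an open set $G'\supset X\setminus O_j$. On $T=(N\cap O_j)\cup G$ define $\theta\colon T\to M$ by
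$$\theta(x)=\begin{cases}[a(x),\phi(x)]&\text{if }x\in N\cap O_j,\\ x&\text{if }x\in G.\end{cases}$$
The two formulas are given on open sets and agree on their intersection, so $\theta$ is continuous. Also $\rho\theta(x)=x$. Hence $s_k\theta$ is a section of $\alpha$ over $\theta^{-1}(U_k)$. Put
$$N_{jk}=\theta^{-1}(U_k)\quad(1\leq k\leq r),\qquad N'=\theta^{-1}(U_0)\cup(N\cap G').$$
At a point of $\theta^{-1}(U_0)\cap N\cap G'$ we have $s_0\theta(x)=s_0[a(x),0]=a(x)$. So $s_0\theta$ and $a$ define a section over $N'$. The union of the new sets is $T\cup(N\cap G')$, which contains $N\cup K_j$.
\end{proof}

\section{Fibrations}\label{FIBRATIONS}
\subsection{Statement of results}
Let $\pi$ and $\pi'$ be fibrations over path-connected bases, and consider fibre-preserving maps
\begin{equation}\label{SQUARE}
\begin{tikzcd}
E\arrow[d,"\pi"']\arrow[r,shift left,"f"]\arrow[r,shift right,"g"']&E'\arrow[d,"\pi'"]\\
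B\arrow[r,shift left,"\bar f"]\arrow[r,shift right,"\bar g"']&B'
\end{tikzcd}
\end{equation}
with $\bar f(*)=\bar g(*)=*$. Let $f_0,g_0\colon F\to F'$ be the restrictions to the fibres over the base points.

Fix a lifting function for $\pi'$, and write $y\cdot\gamma$ for the end point of the lift of a path $\gamma$ starting at $y$. Define
$$\hat f_0,\hat g_0\colon F\times\Omega B'\to F',\qquad\hat f_0(x,\gamma)=f_0(x)\cdot\gamma,\quad\hat g_0(x,\gamma)=g_0(x),$$
and put
$$r=\Drel(\hat f_0,\hat g_0),\qquad b=\D(\bar f,\bar g),\qquad t=\max\{1,\TC^M(F')\}.$$
Restriction to the constant loop and Proposition \ref{CODOMAIN} give
$$\D(f_0,g_0)\leq r\leq t.$$
If $\pi'$ is a trivial fibration, then $r=\Drel(f_0,g_0)$.

\begin{theorem}\label{MAIN}
In the situation \eqref{SQUARE}:
\begin{enumerate}
\item With $c=\cat(B)$, or more generally with $c=\cat(\pi)$,
$$\D(f,g)\leq b+r\big(c+\max\{b,1\}\big).$$
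\item If $B$ is an ANR, then $\D(f,g)\leq b+r(\dim B+1)$.
\item $\D(f,g)+1\leq(t+1)(b+1)+t\,\cat(\bar g)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{SHARP}
For all integers $r\geq1$ and $0\leq b\leq c$ there is a diagram \eqref{SQUARE} of simply connected spaces with
$$\D(f_0,g_0)=\Drel(\hat f_0,\hat g_0)=r,\qquad\D(\bar f,\bar g)=b,\qquad\cat(B)=c,$$
and
\begin{equation}\label{EXACT}
\D(f,g)=\min\Big\{(r+1)(c+1)-1,\ \ b+r\big(c+\max\{b,1\}\big)\Big\}.
\end{equation}
\end{theorem}

Every diagram has $b\leq\cat(B)$ and $\D(f_0,g_0)\leq r$. So \eqref{OLD} and the two theorems show that \eqref{EXACT} is exactly the largest value of $\D(f,g)$ among diagrams with given $r$, $b$ and $c=\cat(B)$. Theorem \ref{SHARP} is proved in Section \ref{EXAMPLE}.

\subsection{A covering estimate}
The three parts of Theorem \ref{MAIN} come from the following statement.

\begin{proposition}\label{COVER}
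Let $\{O_j\}$ be a finite open covering of $E$ with multiplicity at most $m$, which refines a covering by $b+1$ homotopy domains for $\pi'f,\pi'g$.
\begin{enumerate}
\item If $\pi$ is null-homotopic on each $O_j$, then $\D(f,g)\leq b+rm$.
\item If $\pi'g$ is null-homotopic on each $O_j$, then $\D(f,g)\leq b+tm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q=P(\pi'f,\pi'g)$. The composite $Q\to E\to B$ is a fibration with fibre $F\times\Omega B'$. The maps
$$\hat f,\hat g\colon Q\to E',\qquad\hat f(x,\gamma)=f(x)\cdot\gamma,\quad\hat g(x,\gamma)=g(x),$$
extend $\hat f_0,\hat g_0$ and satisfy $\pi'\hat f=\pi'\hat g$. Consider the space of paths in $E'$ which stay in one fibre. Its end-point map $\varepsilon$ to $E'\times_{B'}E'$ is a fibration \cite[Appendix]{CFW}. Let $\alpha\colon A\to Q$ be the pull-back of $\varepsilon$ by $(\hat f,\hat g)$. Over $F\times\Omega B'$, the fibration $\alpha$ is $q_{\hat f_0,\hat g_0}$.

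Let $V_0,\dots,V_b$ be the given homotopy domains, and choose for each $j$ one index $i(j)$ with $O_j\subset V_{i(j)}$. After shrinking, $V_i$ is the union of the $O_j$ with $i(j)=i$. Take sections $\sigma_i\colon V_i\to Q$ of $Q\to E$, and put $\alpha_i=\sigma_i^*\alpha$. If $\alpha_i$ has a section over an open set, then $f\simeq\hat f\sigma_i\simeq g$ on that set, so it is a homotopy domain for $f,g$.

Assume the hypothesis of (1), and let $i=i(j)$. The composite of $\sigma_i$ with the fibration $Q\to B$ is null-homotopic on $O_j$. So on $O_j$ the map $\sigma_i$ is homotopic to a map into the fibre $F\times\Omega B'$. By Lemma \ref{REL}(2), $\rel\big((\alpha_i)_{\vert O_j}\big)\leq r$.

Apply Lemma \ref{GLUE} to each $\alpha_i$. We obtain homotopy domains
$$N_0,\dots,N_b\qquad\text{and}\qquad N_{jk}\subset O_j\quad(1\leq k\leq r)$$
for $f,g$, which together cover $E$. A point belongs to at most $m$ of the sets $O_j$, so it belongs to at most $b+1+rm$ of these domains. Lemma \ref{MULT} gives (1).

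Under the hypothesis of (2), the composite of $(\hat f,\hat g)\sigma_i$ with the fibration $E'\times_{B'}E'\to B'$ is null-homotopic on $O_j$. So on $O_j$ this map is homotopic to a map into $F'\times F'$, over which $\varepsilon$ is the path fibration of $F'$. Lemma \ref{REL}(2) and Proposition \ref{CODOMAIN} give $\rel\big((\alpha_i)_{\vert O_j}\big)\leq t$, and we finish as before.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
\begin{proof}
We may assume that the invariants involved are finite. Let $V_0,\dots,V_b$ be homotopy domains for $\bar f,\bar g$ which cover $B$. We number them so that $*\in V_0$, and we remove $*$ from the others.

(1) Let $W_0,\dots,W_c$ be an open covering of $E$ such that $\pi$ is null-homotopic on each member. Choose an open set $W'_0$, with closure in $W_0$, such that $W'_0,W_1,\dots,W_c$ still cover $E$. Choose $\phi\colon E\to[0,1]$ with support in $W_0$ and equal to $1$ on $W'_0$, and a homotopy $H$ from $\pi_{\vert W_0}$ to $*$. Define $\pi_1\colon E\to B$ by $\pi_1(x)=H(x,\phi(x))$ on $W_0$ and $\pi_1=\pi$ elsewhere.

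Since $\pi_1\simeq\pi$, the sets $\pi_1^{-1}(V_i)$ are homotopy domains for $\pi'f=\bar f\pi$ and $\pi'g=\bar g\pi$. Since $\pi_1(W'_0)\subset\{*\}$, a point of $W'_0$ lies in only one of them. Apply Lemma \ref{MIX} to $\{\pi_1^{-1}(V_i)\}$ and $\{W'_0,W_1,\dots,W_c\}$. The resulting covering has multiplicity at most $1+(c+1)-1=c+1$ on $W'_0$, and at most $(b+1)+c-1=b+c$ outside $W'_0$. Now use Proposition \ref{COVER}(1) with $m=c+\max\{b,1\}$.

(2) Let $n=\dim B$. As $B$ is locally contractible, it is covered by open sets each of which is contractible inside some $V_i$. This covering has an open refinement made of $n+1$ families, each with pairwise disjoint members \cite[Lemma A.4]{CLOT}. Assign to each member one set $V_i$ in which it is contractible, and let $O_{ik}$ be the union of the members of the $k$-th family assigned to $V_i$. The sets $O_{ik}$ are categorical in $B$ and form a finite covering of multiplicity at most $n+1$. Apply Proposition \ref{COVER}(1) to their preimages.

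(3) Cover $B$ by $\cat(\bar g)+1$ open sets on which $\bar g$ is null-homotopic. Lemma \ref{MIX} gives a common refinement of this covering and $\{V_i\}$, with multiplicity at most $b+\cat(\bar g)+1$. Proposition \ref{COVER}(2), applied to the preimages, gives $\D(f,g)\leq b+t\big(b+\cat(\bar g)+1\big)$.
\end{proof}

\begin{remark}\label{NOHOL}
If $B'$ is simply connected, part (2) holds with $\Drel(f_0,g_0)$ in place of $r$. Indeed, $P(\bar f,\bar g)$ is then path-connected, and $Q\to P(\bar f,\bar g)$ is a fibration with fibre $F$. Take $\sigma_i$ induced by a section $V_i\to P(\bar f,\bar g)$. That section is null-homotopic on $O_{ik}$, so on $\pi^{-1}(O_{ik})$ the map $\sigma_i$ deforms into $F\times\{*\}$.
\end{remark}

\subsection{Consequences}
\begin{corollary}\label{TCCOR}
Let $F\to E\to B$ be a fibration of path-connected spaces, with $F$ not contractible. Then
$$\TC(E)+1\leq\big(\TC^M(F)+1\big)\big(\TC(B)+1\big)+\TC^M(F)\,\cat(B),$$
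and in particular
$$2\,\TC(E)+1\leq\big(2\,\TC^M(F)+1\big)\big(2\,\TC(B)+1\big).$$
If $B$ is an ANR, then also $\TC(E)\leq\TC(B)+\TC^M(F)\,(2\dim B+1)$.
\end{corollary}

\begin{proof}
Apply parts (3) and (2) of Theorem \ref{MAIN} to the projections $E\times E\to E$, which cover the projections $B\times B\to B$. Here $b=\TC(B)$, $r\leq t=\TC^M(F)$ and $\cat(\bar g)\leq\cat(B)$. The second inequality follows from the first because $\cat(B)\leq\TC(B)$.
\end{proof}

\begin{example}
Suppose that $\TC^M(F)=\TC(F)$, and that $\cat(B\times B)$ equals $\TC(B)+\cat(B)$ or $2\dim B$. Then Corollary \ref{TCCOR} lowers the bound \eqref{FG} by $\cat(B\times B)-\TC(B)$. For instance, if $F$ is an odd sphere and $B$ is a product of $n$ odd spheres, we get $\TC(E)\leq3n+1$ in place of $4n+1$.

For the Klein bottle, viewed as a circle bundle over the circle, all three inequalities of the corollary give $\TC\leq4$. They are equalities by \cite{CV}.
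\end{example}

Varadarajan's bound is $\cat(F)(\cat(B)+1)+\cat(B)$. The next statement removes the last summand under a mild hypothesis. For rational category, compare the estimates of this kind in \cite[Section 30]{FHT}.

\begin{corollary}
Let $F\to E\to B$ be as in Corollary \ref{TCCOR}. If the connecting map $\Omega B\to F$ is null-homotopic, for instance if there is a section, then $\cat(E)\leq\cat(F)\big(\cat(B)+1\big)$.
\end{corollary}

\begin{proof}
Take $B'$ a point, $E'=E$, $f=\id_E$ and $g=*$. Then $q_{f_0,g_0}$ is equivalent to the connecting map, so $r\leq\cat(F)$ by Lemma \ref{REL}(3). Apply Theorem \ref{MAIN}(1) with $b=0$.
\end{proof}

\begin{example}\label{TWISTOR}
The number $r$ cannot be replaced by $\D(f_0,g_0)$ in Theorem \ref{MAIN}. Take the fibration $\CP^1\to\CP^{2c+1}\to\mathbb{H}P^c$ with $c\geq1$, and let $B'$, $E'$, $f$, $g$ be as in the previous proof. Then $b=0$ and $\D(f_0,g_0)=1$, but $\D(f,g)=2c+1>c+1$. Here $r=2$, and \eqref{OLD} is attained.
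\end{example}

\section{Example}\label{EXAMPLE}
In this section we prove Theorem \ref{SHARP}. We use Sullivan models, for which we refer to \cite{FHT}. Fix $r\geq1$ and $0\leq b\leq c$, and denote the right-hand side of \eqref{EXACT} by $K$.

\subsection{Description of the example}
The generators have the following degrees:
$$\begin{array}{c|c|c|c|c|c|c|c}
u,\mu&s&x&\eta&\lambda&\xi&v,w&y\\ \hline
2&2b+1&6&6r-3&6r-2&6r+3&6r+4&6r+5
\end{array}$$
Differentials which are not listed are zero. The models of the bases are $R'=\Lambda(u,\mu)$ and, for $b\geq1$,
$$R=\Lambda(u,\mu,s)/\Lambda^{>c}(u,\mu,s),\qquad ds=u^{b+1},$$
where $\Lambda^{>c}$ is spanned by the words of length greater than $c$. For $b=0$ we take $R=\Q[\mu]/(\mu^{c+1})$ and put $u=0$ in $R$. The models of the total spaces are
\begin{align*}
\mathcal E&=R\otimes\Lambda(x,\eta,\lambda,v,y),&d\lambda&=-u\eta,&dv&=\mu x\eta,&dy&=x^{r+1}-uv-\mu\lambda x,\\
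\mathcal E'&=R'\otimes\Lambda(x,\xi,w,v,y),&dw&=-u\xi,&dv&=\mu\xi,&dy&=x^{r+1}-uv-\mu w.
\end{align*}
In both cases $d^2=0$. The following table defines morphisms $f^*,g^*\colon\mathcal E'\to\mathcal E$ which commute with $d$ and send $R'$ into $R$:
$$\begin{array}{c|ccccccc}
&u&\mu&x&\xi&w&v&y\\ \hline
f^*&u&\mu&x&x\eta&x\lambda&v&y\\
g^*&0&\mu&0&x\eta&0&v&0
\end{array}$$

These formulas still make sense when $R$ is replaced by its minimal model, since $u$ and $\mu$ lift to cocycles there. Spatial realization then gives a strictly commutative diagram \eqref{SQUARE} of simply connected rational spaces \cite[Section 17]{FHT}. We replace the spaces by ANRs and the projections by Hurewicz fibrations in the usual way.

\subsection{The bases}
We have $\mu^c\neq0$ in $H(R)$, while every product of $c+1$ elements of positive degree in $R$ is zero. Hence $\cat(B)=c$, by the F\'elix--Halperin description of rational category \cite[Sections 28 and 29]{FHT}.

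The maps $\bar f,\bar g$ into $B'=K(\Q,2)^2$ classify $(u,\mu)$ and $(0,\mu)$. So $\D(\bar f,\bar g)$ is the category of $u\colon B\to K(\Q,2)$. Since $u^{b+1}=0$ in cohomology, this map factors through the rationalization of $\CP^b$, which has category $b$. Since $u^b\neq0$, we get $\D(\bar f,\bar g)=b$.

\subsection{The fibres}
Let $Z$ be the rational space with model $\Lambda(x,y)$, $dy=x^{r+1}$. Then $\cat(Z)=r$. The fibre $F$ is the product of $Z$ and Eilenberg--Mac Lane spaces with fundamental classes $\eta,\lambda,v$. The fibre $F'$ is the product of $Z$ and Eilenberg--Mac Lane spaces with fundamental classes $\xi,w,v$. Since $f_0^*x-g_0^*x=x$ and $x^r\neq0$, we have $\D(f_0,g_0)\geq r$.

It remains to show that $\Drel(\hat f_0,\hat g_0)\leq r$. Let $h\colon F\times\Omega B'\to Z$ be the $Z$-component of $\hat f_0$. The $Z$-component of $\hat g_0$ is null-homotopic.

The rational cohomology of $\Omega B'$ lies in degrees at most $2$, and in degrees below $6r+4$ that of $F'$ is spanned by $1,x,\dots,x^r,\xi$. So the holonomy $F'\times\Omega B'\to F'$ pulls $x$ and $\xi$ back to themselves, and changes $v$ and $w$ only by multiples of $\xi$. As $f_0^*\xi=x\eta$, the table shows that $h^*x=x$ and that
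$$\hat f_0^*\omega-\hat g_0^*\omega\ \text{ is a multiple of $x$ for }\omega=\xi,w,v.$$
Therefore a map $z$ from a space of CW type to $F\times\Omega B'$ satisfies $\hat f_0z\simeq\hat g_0z$ if and only if $hz\simeq*$. Taking $z=q_{\hat f_0,\hat g_0}$ and $z=q_{h,*}$, we see that each of these fibrations maps to the other over $F\times\Omega B'$. By Lemma \ref{REL}(2) and Proposition \ref{CODOMAIN},
$$\Drel(\hat f_0,\hat g_0)=\Drel(h,*)\leq\cat(Z)=r.$$

\subsection{Cup length}
By \eqref{OLD} and Theorem \ref{MAIN}(1), we now know that $\D(f,g)\leq K$. Since $f^*x-g^*x=x$, the following lemma completes the proof of Theorem \ref{SHARP}.

\begin{lemma}
The class $x^K$ is not zero in $H(\mathcal E)$.
\end{lemma}

\begin{proof}
It suffices to show that $x^K$ is not a coboundary in the quotient $\mathcal C=\mathcal E/(y,dy)$.

If $b=0$, then $K=r(c+1)$. Every coboundary in $\mathcal C$ is a multiple of $\eta$, whereas $x^K=\mu^c\lambda^cx^r$ is not.

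Let $b\geq1$, so that
\begin{equation}\label{TWOBOUNDS}
K\leq b+r(b+c)\qquad\text{and}\qquad K<(r+1)(c+1).
\end{equation}
Consider the ring
$$S=\Q[u,\mu,\lambda,v,x]/(x^{r+1}-uv-\mu\lambda x),$$
which is free over $\Q[u,\mu,\lambda,v]$ on $1,x,\dots,x^r$. Let $J=(u,\mu)\subset S$, and let $\delta$ be the derivation $\mu x\,\partial/\partial v-u\,\partial/\partial\lambda$ of $S$. Then
$$\mathcal C=\big(S/J^{c+1}\ \oplus\ s\cdot S/J^c\big)\otimes\Lambda(\eta).$$
For $z\in S$ we have $dz=\eta\,\delta z$, and hence $d(\eta z)=0$ and $d(sz)=u^{b+1}z-s\eta\,\delta z$. So if $x^K$ is a coboundary, there is $z\in S$ with
\begin{equation}\label{COND}
x^K-u^{b+1}z\in J^{c+1}\qquad\text{and}\qquad\delta z\in J^c.
\end{equation}
We show that this is impossible.

Give $S$ three gradings. In the first, $u$ and $v$ have degrees $1$ and $-1$. In the second, $\mu$ and $\lambda$ have degrees $1$ and $-1$. In the third, which we call {\em weight}, $x,\lambda,v$ have degrees $1,r,r+1$. In each case the other generators have degree $0$. The relation, the ideal $J$ and the derivation $\delta$ are homogeneous for all three gradings. We may therefore assume that $z$ is homogeneous of tridegree $(-b-1,0,K)$.

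Put $X=uv$ and $Y=\mu\lambda$. The part of $S$ which has degree $0$ for the first two gradings has the basis
$$X^jY^kx^l,\qquad j,k\geq0,\quad0\leq l\leq r.$$
It is the polynomial ring $\Q[x,Y]$, in which $X=x(x^r-Y)$. Thus $z=v^{b+1}p$, where $p\in\Q[x,Y]$ has weight $K-(b+1)(r+1)$. Since $\delta x=0$ and $\delta Y=-u\mu$, we find
$$\delta z=\mu v^b\,x\,q,\qquad\text{where}\quad q=(b+1)p-(x^r-Y)\frac{\partial p}{\partial Y}.$$

By the second condition in \eqref{COND}, $xq$ is a combination of basis elements with $j+k\geq c-1$. Each of these has weight at least $r(c-1)$, with equality only for $Y^{c-1}$. By \eqref{TWOBOUNDS}, the weight of $xq$ is
$$K-(b+1)(r+1)+1\leq r(c-1).$$
So $xq$ is a scalar multiple of $Y^{c-1}$, which forces $q=0$. If $p$ were not zero, with leading term $p_k(x)Y^k$ in the variable $Y$, then $q$ would have leading term $(b+1+k)p_k(x)Y^k\neq0$. Hence $p=0$ and $z=0$.

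The first condition in \eqref{COND} now says that $x^K\in J^{c+1}$. Apply the homomorphism $S\to\Q[x]$ given by $u\mapsto x^{r+1}$, $v\mapsto1$ and $\mu,\lambda\mapsto0$. It shows that $x^{(r+1)(c+1)}$ divides $x^K$, contrary to \eqref{TWOBOUNDS}.
\end{proof}

\section{Further ideas}\label{FURTHER}
\subsection{Topological complexity}
Theorem \ref{SHARP} concerns arbitrary pairs of maps, and better bounds might hold for the two projections. We do not know whether $\TC^M(F)$ can be replaced by $\TC(F)$ in Corollary \ref{TCCOR}, nor whether
$$\TC(E)\leq\TC(B)+\TC^M(F)\big(\cat(B\times B)+1\big)$$
holds for every fibration. Example \ref{TWISTOR} and Theorem \ref{SHARP} show that the corresponding statements for arbitrary maps are false, so a proof would have to use special features of the projections.

\subsection{Holonomy}
When $B'$ is simply connected, Remark \ref{NOHOL} removes the holonomy from part (2) of Theorem \ref{MAIN}. We do not know whether it can also be removed from part (1). If it can, the resulting bound is again optimal, because $\Drel(f_0,g_0)=r$ in the examples of Section \ref{EXAMPLE}.

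\end{document}
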